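\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ha}{\widehat\alpha}

\title[Volume comparison at a uniform scale]{Volume comparison at a uniform scale for K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that a smooth K\"ahler manifold of complex dimension $n$ with $Ric\geq K$ satisfies the sharp Bishop--Gromov inequality, with the complex space form as the model, for all radii $R$ such that $|K|R^2\leq\epsilon(n)$. Real analyticity is not needed, the balls may be collapsed, and they may meet the cut locus. We also prove the sharp average Laplacian comparison at this scale, up to half of the injectivity radius.
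\end{abstract}
\maketitle

\section{\bf{Introduction}}
Much of the theory of manifolds with Ricci curvature bounded below rests on the Bishop--Gromov theorem.
\begin{theorem}
Let $M^d$ be a complete Riemannian manifold with $Ric\geq(d-1)\kappa$. Then $Vol(B(p,t))$, divided by the volume of a ball of radius $t$ in the simply connected real space form of curvature $\kappa$, is nonincreasing in $t$.
\end{theorem}

For K\"ahler manifolds of complex dimension $n\geq2$ and $\kappa\neq0$, this is never sharp \cite{L2}. The natural model is the simply connected complex space form $N_K$ with $Ric=K$. Comparison with $N_K$ is known under stronger curvature conditions. Li and Wang \cite{LW} assume a lower bound on the bisectional curvature. Nayatani \cite{N} and Fan, Xiong and Yang \cite{FXY} assume positive lower bounds on both the Ricci and the holomorphic sectional curvature, and \cite{FXY} treats some other intermediate conditions as well. In these results the Laplacian of the distance function is compared pointwise. Under a Ricci bound alone, Liu \cite{L1} showed that the pointwise comparison fails, even on arbitrarily small balls. Nevertheless he proved the following, by expanding the area of geodesic spheres to all orders.

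\begin{theorem}[Liu \cite{L1}]
Let $M$ be a K\"ahler manifold with real analytic metric and $Ric\geq K$, and let $p\in M$. There is $r_0=r_0(p,M)>0$ such that $Vol(B(p,t))/Vol(B_{N_K}(t))$ is nonincreasing for $t<r_0$. For such $t$, the average of $\Delta r$ over $\partial B(p,t)$ is at most its value in $N_K$.
\end{theorem}

The radius $r_0$ depends on the first Taylor coefficient that differs from the model, and the proof gives no lower bound for it. The other sharp volume comparisons we know of under a Ricci bound concern unitary invariant metrics \cite{L2}, or the total volume when $K>0$, where Zhang \cite{Z} proved $Vol(M)\leq Vol(N_K)$ (see also \cite{DS,LMZ}). Our main result removes the analyticity from theorem 2 and makes the radius independent of $M$ and $p$.

\begin{theorem}
For each $n\geq2$ there is $\epsilon(n)>0$ with the following property. Let $M$ be a smooth K\"ahler manifold of complex dimension $n$. Suppose that $B(p,R)$ has compact closure, that $Ric\geq K$ on $B(p,R)$, and that $|K|R^2\leq\epsilon(n)$. Then for $0<a<b\leq R$,
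$$\frac{Vol(B(p,b))}{Vol(B(p,a))}\leq\frac{Vol(B_{N_K}(b))}{Vol(B_{N_K}(a))}.$$
Equality holds if and only if $B(p,b)$ is holomorphically isometric to $B_{N_K}(b)$, with $p$ going to the center.
\end{theorem}

\begin{remark}
Letting $a\to0$ gives $Vol(B(p,b))\leq Vol(B_{N_K}(b))$. Since $\epsilon(n)$ involves no upper curvature bound, injectivity radius or volume, the relative inequality passes to measured Gromov--Hausdorff limits, collapsed or not.
\end{remark}

\begin{remark}
For $K>0$ the range of radii is optimal up to the value of $\epsilon(n)$, by the example in \cite{L1}. The Einstein product $(\mathbb P^1)^n$ has diameter $\pi\sqrt{n/K}$, while $N_K$ has the smaller diameter $\pi\sqrt{(n+1)/2K}$. We have not found the best $\epsilon(n)$. For $K<0$ we do not know whether the inequality holds for all radii. That would imply the sharp bound for the volume entropy under a Ricci bound, which is discussed in \cite{LeW} and which we do not prove.
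\end{remark}

The second half of theorem 2 extends as well.

\begin{theorem}
In the situation of theorem 3, suppose that $2t\leq R$ and that $2t$ is at most the injectivity radius at $p$. Then
$$\frac{\int_{\partial B(p,t)}\Delta r}{A(\partial B(p,t))}\leq\Delta_{N_K}r\,(t).$$
Equality holds if and only if $B(p,t)$ is holomorphically isometric to $B_{N_K}(t)$, with $p$ going to the center.
\end{theorem}

Here is the idea. Along a geodesic, the deviation of $\Delta r$ from the model is the sum of a nonpositive term and a term of no fixed sign. The first is quadratic in the deviation of $\Hess r$, and the second is linear in it. The K\"ahler condition shows that the \emph{average} of the linear term is quadratic too, with a small factor $|K|r^2$. There are two difficulties. The integration by parts needed here cannot be done across the cut locus, so we replace the distance function by the solution of an obstacle problem. Also, errors made at small scales are inherited by larger ones. To absorb them, we show that a loss of volume at a small scale remains visible at larger scales, at a definite rate.

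Several tools are borrowed. The K\"ahler identity in lemma 6 is a form of the Bochner type formula used in \cite{L2,M}. Estimating a Hessian by the pinching of volume is due to Cheeger and Colding \cite{CC}. Estimates linear in a pinching quantity are central in \cite{CJN,JL}, in the noncollapsed case. Lemma 3 is a version of the Lewy--Stampacchia inequality, which Gigli and Mosconi \cite{GM} combined with the Laplacian comparison theorem. It serves here as a Calder\'on--Zygmund decomposition, as the obstacle problem does in \cite{OSS}.

Section 2 fixes the notation and states two propositions. The first is proved in sections 3 and 4, and the second in section 5. The K\"ahler condition enters the estimates only in section 4. Section 6 deduces theorems 3 and 4.

\section{\bf{Basic set up}}
Put $d=2n$ and $K=(d+2)k$, so that $N_K$ has holomorphic sectional curvature $4k$. Write $r=d(p,\cdot)$, $B_t=B(p,t)$ and $V(t)=Vol(B_t)$. Let $s(r)$ solve $s''+ks=0$, $s(0)=0$, $s'(0)=1$, and set
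$$c=s',\qquad v=\frac sc,\qquad \phi=\int_0^rv,\qquad A_0=s^{d-1}c,\qquad V_0=\frac{s^d}{d}=\frac{vA_0}{d}.$$
Then $v'=1+kv^2$. Up to the area of the unit sphere, $A_0$ and $V_0$ are the area of a sphere and the volume of a ball in $N_K$.

Until section 6 we work on $B=B_1$, assumed to have compact closure and $Ric\geq K$. We take $|k|$ smaller than a constant depending only on $n$. In particular $|K|\leq1$, and $c$, $s/r$, $v/r$ lie in $[0.99,1.01]$. The letter $C$ denotes constants depending only on $n$, and $C_\lambda$ may depend on a parameter $\lambda$ too. A prime is the radial derivative. Unless otherwise indicated, integrals are over $B$ with respect to volume. For a function $\psi(r)$ we put $\|\psi\|=\sup|\psi|+\sup|\psi'|$.

Away from $p$ and its cut locus, let $\xi=J\nabla r$ and
$$\Sigma=g+kv^2(dr\otimes dr-\xi^\flat\otimes\xi^\flat),\qquad E=\Hess\phi-\Sigma,\qquad e=\tr E,\qquad\alpha=E(\xi,\xi).$$
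In $N_K$ we have $\Hess\phi=\Sigma$. In general $E(\nabla r,\cdot)=0$, $E=O(r^2)$ near $p$, and
\begin{equation}\label{hess}
\Hess r=\frac1v(g-dr\otimes dr)-kv\,\xi^\flat\otimes\xi^\flat+\frac Ev,\qquad \Delta r=\frac{A_0'}{A_0}+\frac ev.
\end{equation}
Substituting this into $(\Delta r)'+|\Hess r|^2+Ric(\nabla r,\nabla r)=0$ gives
\begin{equation}\label{ric}
(sce)'=2ks^2\alpha-c^2|E|^2-s^2\big(Ric(\nabla r,\nabla r)-K\big).
\end{equation}
Let $\ha=\alpha$ where $|\alpha|\leq1$, and $\ha=0$ elsewhere. Along each geodesic from $p$, up to its cut point, define
$$y=\int_0^r2ks^2\ha,\qquad z=y-sce,\qquad\sigma=\frac y{sc},\qquad q=\frac z{sc}.$$
Since $|\alpha-\ha|\leq|E|^2$, equation (\ref{ric}) gives $z'\geq\frac12c^2|E|^2$. By the Schwarz inequality, $y^2\leq Ck^2r^5z$. Thus
\begin{equation}\label{sq}
e=\sigma-q,\qquad q\geq0,\qquad|\sigma|\leq C|k|r^2,\qquad\sigma^2\leq Ck^2q.
\end{equation}

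In polar coordinates write $dvol=A_0(r)j(r,\theta)\,dr\,d\theta$, with $j=0$ from the cut time $\ell(\theta)$ on. Before the cut time, $j'/j=e/v$. Let $\mu_{cut}$ be the measure which places the mass $vA_0\,j(\ell(\theta)^-,\theta)\,d\theta$ at $r=\ell(\theta)$. Define
$$\mu=q\,dvol+\mu_{cut}\geq0,\qquad\nu=\mu-\sigma\,dvol.$$
Then $vA_0\,\partial_rj\,d\theta=-\nu$ as measures. We use the same letters for their images in $M$. Suppose that $G$ is absolutely continuous on each ray, $|G|\leq Cr$, and $G=0$ at $r=1$. Integrating $\partial_r(GA_0j)$ gives
\begin{equation}\label{ibp}
\int\Big(G'+\frac{A_0'}{A_0}G\Big)=\int\frac Gv\,d\nu.
\end{equation}
For $G=v\zeta$ this reads $\int(d\cdot\zeta+v\zeta')=\int\zeta\,d\nu$. Hence $\Delta\phi=d-\nu$ as distributions. Taking $\zeta$ radial, we get $d\cdot V(t)-v(t)V'(t)=\nu(B_t)$ for almost every $t$, that is,
\begin{equation}\label{mono}
\Big(\frac V{V_0}\Big)'(t)=-\frac{A_0(t)}{d\cdot V_0(t)^2}\,\nu(B_t).
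\end{equation}
So the goal is to show $\nu(B_t)\geq0$. Set
$$m(t)=\mu(B_t),\qquad Y(t)=\int y(t,\theta)j(t,\theta)\,d\theta,\qquad L(t)=\int_0^ts^{d-2}|Y|\,dr.$$
We abbreviate $m=m(1)$ and $L=L(1)$. Since $\int_{B_t}\chi(r)\sigma=\int_0^t\chi s^{d-2}Y\,dr$ for bounded $\chi$,
\begin{equation}\label{L}
\Big|\int_{B_t}\chi(r)\sigma\Big|\leq L(t)\sup|\chi|,\qquad L(t)\leq C|k|t^2V(t).
\end{equation}
In particular $\nu(B_t)\geq m(t)-L(t)$. The next two propositions will yield $L(t)\leq m(t)/2$. In both, $0<\lambda\leq1/8$, and $C_0\geq1$ depends only on $n$.

\begin{prop}
$L(1)\leq C_0\lambda^{1-d}L(\lambda)+C_\lambda|k|\big(m(1)+L(1)\big)$.
\end{prop}

\begin{prop}
There is $\delta_\lambda=\delta(n,\lambda)>0$ such that if $|k|\leq\delta_\lambda$ and $m(1)\leq\delta_\lambda V(1)$, then
$$m(\lambda)\leq C_0\lambda^{d-5/2}m(1)+C_\lambda L(1).$$
\end{prop}

We first collect what follows from integration along geodesics.

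\begin{lemma}
If $\psi(r)$ is Lipschitz and $\psi(1)=0$, then
\begin{equation}\label{ka}
\Big|\int\psi ks^2\ha\Big|\leq C\|\psi\|(L+|k|m).
\end{equation}
If $\lambda/2\leq t_0<t<1$, then
\begin{equation}\label{Y}
|Y(t)-Y(t_0)|\leq2|k|\,|I(t_0,t)|+C_\lambda|k|m,\qquad I(t_0,t):=\int_{\{t_0<r\leq t\}}\frac{s^2\ha}{A_0}.
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{sq}), $\int|\sigma|\,d|\nu|\leq C|k|m$. Taking $G=\psi y$ in (\ref{ibp}) gives
$$\int2\psi ks^2\ha=-\int\Big(\psi'+\psi\frac{A_0'}{A_0}\Big)sc\,\sigma+\int\psi c^2\sigma\,d\nu,$$
and (\ref{ka}) follows from (\ref{L}). Integrating $\partial_r(yj)$ gives
$$Y(t)-Y(t_0)=2kI(t_0,t)-\int_{\{t_0<r\leq t\}}\frac{c^2\sigma}{A_0}\,d\nu,$$
which implies (\ref{Y}).
\end{proof}

\begin{lemma}
$\int_{\{q\leq2\}}(1-r)|E|^2\leq Cm$.
\end{lemma}
\begin{proof}
On each ray let $\bar z=\int_0^rz'1_{\{q\leq2\}}$. Then $0\leq\bar z\leq z$. Looking at the last time before $r$ at which $q\leq2$, we also see $\bar z\leq Cr$. So $\bar z/v\leq C\min(1,q)$. Take $G=(1-r)\bar z$ in (\ref{ibp}). As $A_0'>0$,
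$$\int(1-r)\bar z'\leq\int\bar z+\int\frac{\bar z}v\,d\mu+\int\frac{\bar z}v|\sigma|\leq Cm.$$
Now use $z'\geq\frac12c^2|E|^2$.
\end{proof}

\section{\bf{The proof of proposition 1: Part I}}
In this section we replace $\phi$ by a function with bounded Laplacian, and estimate its Hessian.

\begin{lemma}
There is a function $f$, lying in $W^{2,l}_{loc}(B)$ for all $l<\infty$, such that $h=\phi-f$ is nonnegative and belongs to $H^1_0(B)$. With $Z=\{h>0\}$ and $\tau=\Delta f-d$, it has the following properties.
\begin{enumerate}
\item $f\geq1-d$ and $f-1\leq\tau\leq f+1$. On $Z$ we have $\tau=f-1$.
\item Almost everywhere outside $Z$ we have $\nabla h=0$, $\Hess f=\Hess\phi$, $\tau=e$ and $q\leq1+|\sigma|$.
\item $Vol(Z)+\int|\nabla h|^2\leq Cm$. For every Lipschitz $\psi(r)\geq0$,
\begin{equation}\label{Z}
\int_Z\psi|\tau|\leq\int_Z\psi\,d\nu+\int|\psi'||\nabla h|.
\end{equation}
\end{enumerate}
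\end{lemma}
\begin{proof}
Since $\phi$ is Lipschitz, $\nu\in H^{-1}(B)$. Let $\beta_i(x)=2\min\{1,(1-ix)_+\}$, a nonincreasing function. By minimizing a convex functional we find $h_i\in H^1_0(B)$ with
$$-\Delta h_i+h_i=\nu+\phi-1+\beta_i(h_i).$$
We have $\nu+\phi+1\geq0$, so testing with the negative part of $h_i$ shows $h_i\geq0$. The $h_i$ are bounded in $H^1_0(B)$. Along a subsequence, $h_i\to h$ weakly in $H_0^1$ and strongly in $L^2$, and $\beta_i(h_i)\to u$ weakly in $L^2$, with $0\leq u\leq2$. From $0\leq h_i\beta_i(h_i)\leq2/i$ we get $hu=0$. Then $f=\phi-h$ satisfies
$$\Delta f=d-1+f+u.$$
Elliptic regularity gives $f\in W^{2,l}_{loc}$. In particular $f\in C^1$ and $Z$ is open. The function $(1-d-f)_+\in H_0^1(B)$ vanishes outside $Z$, and testing with it shows $f\geq1-d$. This proves (1).

The cut locus is closed and has measure zero. Off the cut locus $h\in W^{2,l}_{loc}$, so $\nabla h$ and $\Hess h$ vanish almost everywhere on $\{h=0\}$. There $\sigma-q=\tau\geq\phi-1\geq-1$. This proves (2).

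For (3) we use
\begin{equation}\label{h}
-\Delta h=\nu+\tau.
\end{equation}
If $\zeta\in H^1_0(B)$ is continuous and nonnegative, its $H^{-1}$ pairing with $\mu$ is at most $\int\zeta\,d\mu$. To see this, approximate $\zeta$ by $\min(\zeta,\zeta_i)$, where $0\leq\zeta_i\in C_c^\infty(B)$ and $\zeta_i\to\zeta$ in $H^1$. On $Z$ we have $\tau\leq\phi-1\leq-0.4$. Test (\ref{h}) with $\psi\min(ih,1)$, discard the nonnegative term $i\psi|\nabla h|^21_{\{ih<1\}}$, and let $i\to\infty$. This gives (\ref{Z}). For $\psi=1$ it gives $0.4\,Vol(Z)\leq m+C|k|Vol(Z)$. Finally, testing with $h$ gives
$$\int|\nabla h|^2\leq\int h\,d\mu+\int h(\tau-\sigma)\leq Cm,$$
because $h\leq C$ and $\tau<\sigma$ on $Z$.
\end{proof}

By lemma 3 and (\ref{sq}), $|\tau-\sigma|+\tau^2\leq C(q+1_Z)$ almost everywhere. Hence for bounded $\chi$,
\begin{equation}\label{tau}
\Big|\int\chi(r)\tau\Big|\leq C(m+L)\sup|\chi|,\qquad\int\tau^2\leq Cm.
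\end{equation}
Let $D=\Hess f-\Sigma$. Then $\tr D=\tau$, and $D=E$ almost everywhere outside $Z$.

\begin{lemma}
Let $\psi(r)\geq0$ be Lipschitz with compact support in $[0,1)$. Then
\begin{equation}\label{boch}
\begin{aligned}
\frac34\int\psi|D|^2&+\int(v'-d)\psi\,d\nu-\int\big(2(d-1)\psi+v\psi'\big)\tau+\int\psi'D(\nabla f,\nabla r)\\
&\leq\int\psi\tau^2+C\|\psi\|\Big(L+|k|m+\int_{\operatorname{supp}\psi}\big(|\nabla h|+|\nabla h|^2\big)\Big).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
The Bochner formula, which extends to $W^{2,2}_{loc}$ by approximation, gives
$$0=\int\psi\big(|\Hess f|^2-(\Delta f)^2+Ric(\nabla f,\nabla f)\big)+\int\psi'\big(\Hess f(\nabla f,\nabla r)-f'\Delta f\big).$$
We have $\nabla f=v\nabla r-\nabla h$, $\Sigma(\nabla r,\cdot)=v'dr$ and $|\tau|\leq C$. Therefore
\begin{align*}
|\Hess f|^2&=d+2k^2v^4+2\tau+2kv^2\big(D(\nabla r,\nabla r)-D(\xi,\xi)\big)+|D|^2,\\
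(\Delta f)^2&=d^2+2d\tau+\tau^2,\\
Ric(\nabla f,\nabla f)&\geq(d+2)kv^2-C(|\nabla h|+|\nabla h|^2),\\
\Hess f(\nabla f,\nabla r)-f'\Delta f&=v(v'-d)-v\tau+D(\nabla f,\nabla r)+O(|\nabla h|).
\end{align*}
The terms depending only on $r$ add up to $d\cdot\Theta+v\Theta'$, where $\Theta=(v'-d)\psi$. By (\ref{ibp}) their integral is $\int\Theta\,d\nu$. Next,
$$|D(\nabla r,\nabla r)-D(\xi,\xi)+\ha|\leq|D|^2+2\cdot1_Z.$$
Indeed, outside $Z$ the left side is $|\alpha-\ha|$, and on $Z$ it is at most $2|D|+1$. Applying (\ref{ka}) to $\psi/c^2$, we find
$$\Big|\int2kv^2\psi\big(D(\nabla r,\nabla r)-D(\xi,\xi)\big)\Big|\leq C|k|\int\psi|D|^2+C\|\psi\|(L+|k|m).$$
Since $|k|$ is small, (\ref{boch}) follows.
\end{proof}

\begin{lemma}
$\int(1-r)^2|D|^2\leq C(m+L)$.
\end{lemma}
\begin{proof}
Take $\psi=(t-r)_+^2$ in (\ref{boch}), with $t<1$. The function $D(\nabla f,\nabla r)$ vanishes almost everywhere outside $Z$, so
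$$|\psi'D(\nabla f,\nabla r)|\leq\tfrac14\psi|D|^2+C(1_Z+|\nabla h|^2).$$
Also $|\nabla h|\leq1_Z+|\nabla h|^2$. All remaining terms are bounded by $C(m+L)$, by (\ref{L}), (\ref{tau}) and lemma 3. Let $t\to1$.
\end{proof}

\section{\bf{The proof of proposition 1: Part II}}
Put $H=\Hess f+\Hess f(J\cdot,J\cdot)$ and
$$T=H-2g=D+D(J\cdot,J\cdot),\qquad S=\tau g-T.$$

\begin{lemma}
If $\psi(r)$ is Lipschitz with compact support in $[0,1)$, then
\begin{equation}\label{kah}
-\int\psi'S(\nabla f,\nabla r)=\int\psi\Big((d-2)\tau+\tau^2-\frac12|T|^2\Big).
\end{equation}
\end{lemma}
\begin{proof}
By approximation we may assume that $f$ is smooth. The form $H(J\cdot,\cdot)$ is a constant multiple of $\sqrt{-1}\partial\overline\partial f$, so it is closed. Contract its exterior derivative with the parallel K\"ahler form. This gives $\dv H=\frac12\nabla\tr H=\nabla\tau$, so $\dv S=0$. The tensor $S$ is $J$-invariant and $\tr T=2\tau$. Hence
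$$\dv(S\nabla f)=\langle S,\Hess f\rangle=\frac12\langle\tau g-T,\,T+2g\rangle=(d-2)\tau+\tau^2-\frac12|T|^2.$$
Multiply by $\psi$ and integrate by parts.
\end{proof}

Let $\lambda/2\leq t_0\leq\lambda<t<1$, and set
$$\chi=\frac{s^2}{vA_0}1_{(t_0,t]},\qquad\psi(r)=\int_r^1\chi.$$
Then $0\leq\chi\leq C_\lambda$ and $0\leq\psi\leq C_\lambda(t-r)_+$. Outside $Z$ we have $S(\nabla f,\nabla r)=v(e-\alpha)=v(\sigma-q-\alpha)$. So the function $F=S(\nabla f,\nabla r)-v(\sigma-\ha)$ satisfies
$$|F|\leq C(q+|E|^2)\ \text{ outside }Z,\qquad|F|\leq C(1+|D|)(1+|\nabla h|)\ \text{ on }Z.$$
Recall that $q\leq2$ outside $Z$. Lemmas 2, 3 and 5 now give
\begin{equation}\label{F}
\int(1-r)|F|\leq C(m+L).
\end{equation}
By (\ref{kah}),
\begin{equation}\label{I}
I(t_0,t)=\int\chi v\ha=\int\chi v\sigma+\int\chi F-\int\psi\Big((d-2)\tau+\tau^2-\frac12|T|^2\Big).
\end{equation}
Using (\ref{L}), (\ref{tau}) and $|T|\leq2|D|$, we obtain
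$$|I(t_0,t)|\leq C_\lambda\Big(m+L+\int_{B_t}|F|+\int(t-r)_+|D|^2\Big).$$
Integration in $t$ produces the weights $1-r$ and $(1-r)^2$ that appear in (\ref{F}) and lemma 5. Together with (\ref{Y}), this yields
$$\int_\lambda^1|Y(t)-Y(t_0)|\,dt\leq C_\lambda|k|(m+L).$$
By the definition of $L(\lambda)$, we can choose $t_0\in[\lambda/2,\lambda]$ with $|Y(t_0)|\leq C\lambda^{1-d}L(\lambda)$. Since $L(1)\leq L(\lambda)+C\int_\lambda^1|Y|$, proposition 1 is proved. \qed

\section{\bf{The proof of proposition 2}}
We keep the function $f$ of lemma 3, and put $\kappa=\sup_{B_{1/3}}h$.

\begin{lemma}
We have $|\nabla f|\leq C$ on $B_{1/2}$ and $\kappa^d\leq Cm/V(1)$. Moreover,
\begin{equation}\label{small}
\int_{B_{1/4}}(h+|\nabla h|)^2\leq C\kappa m,\qquad\int_{B_{1/4}}(h+|\nabla h|)\leq C\kappa^{1/2}m.
\end{equation}
\end{lemma}
\begin{proof}
At a point outside $Z$, the $C^1$ function $f$ touches $\phi$ from below, so $|\nabla f|\leq2$. On $Z$, $f$ is smooth and $\Delta f=d-1+f$. There the Bochner formula gives $\Delta|\nabla f|^2\geq2|\Hess f|^2$. Let $\eta=1-(4r/3)^2$. By the Laplacian comparison theorem, on $Z\cap B_{3/4}$,
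$$\Delta(\eta^2|\nabla f|^2)\geq-C_1|\nabla f|^2,\qquad\Delta f^2\geq2|\nabla f|^2-C.$$
Here $C_1=C_1(n)>0$, and the first inequality holds in the barrier sense, by Calabi's trick. Consider a maximum point of $\eta^2|\nabla f|^2+C_1f^2$ on $\overline{B_{3/4}}$. If it lies in $Z\cap B_{3/4}$, these inequalities give $|\nabla f|\leq C$ there. Otherwise $\eta|\nabla f|\leq2$ there. Since $|f|\leq C$, the gradient bound follows.

Let $x\in B_{1/3}$. By the gradient bound, $B(x,h(x)/C)\subset Z$, where $C$ is so large that $h/C\leq1/6$. We have $B_{1/6}\subset B(x,1/2)\subset B_{5/6}$. Apply the Riemannian Bishop--Gromov inequality at $x$ and at $p$ to get $h(x)^dV(1)\leq C\,Vol(Z)\leq Cm$.

Finally, take a cutoff $\zeta$ supported in $B_{1/3}$, equal to $1$ on $B_{1/4}$, with $|\nabla\zeta|\leq C$. Testing (\ref{h}) with $\zeta^2h$ gives
$$\int\zeta^2|\nabla h|^2\leq2\int\zeta^2h\,d\mu+4\int h^2|\nabla\zeta|^2\leq2\kappa m+C\kappa^2Vol(Z).$$
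This implies the first inequality in (\ref{small}). The second follows from the Schwarz inequality, since the integrand vanishes almost everywhere outside $Z$.
\end{proof}

Fix a smooth function $\eta(r)$ with values in $[0,1]$, equal to $1$ on $[0,1/8]$ and supported in $[0,1/4]$. We apply lemma 4 to
$$\psi=\eta(r)(\lambda^2+r^2)^{\frac54-\frac d2}.$$
Note that $\|\psi\|+\|\psi'/v\|\leq C_\lambda$. Since $d\geq4$,
\begin{equation}\label{wt}
(d-1)\psi+r\psi'\geq\frac32\psi-C,
\end{equation}
with $C$ independent of $\lambda$. We write $\mathcal E$ for any quantity satisfying
$$|\mathcal E|\leq C_\lambda\big(L+(|k|+\kappa^{1/2})m\big).$$
By (\ref{small}), the last term of (\ref{boch}) is of this kind.

\begin{lemma}
$\int\psi'D(\nabla f,\nabla r)=\mathcal E$.
\end{lemma}
\begin{proof}
Let $Q(x)=\int_0^xe^{2ku}du$. Then $Q'(\phi)=v'$ and $Q(\phi)=v^2/2$. The function
$$P=\frac12|\nabla f|^2-Q(f)$$
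vanishes almost everywhere outside $Z$, and hence so does $\nabla P$. On $B_{1/4}$, lemma 7 gives
$$|P|\leq C(h+|\nabla h|),\qquad|\nabla P|\leq C(1+|D|)1_Z,$$
$$D(\nabla f,\nabla r)=\langle\nabla P,\nabla r\rangle+(Q'(f)-Q'(\phi))f'=\langle\nabla P,\nabla r\rangle+O(h).$$
Writing $v\nabla r=\nabla f+\nabla h$, we get
$$\int\psi'\langle\nabla P,\nabla r\rangle=-\int P\,\dv\Big(\frac{\psi'}v\nabla f\Big)+\int\frac{\psi'}v\langle\nabla h,\nabla P\rangle.$$
The divergence is bounded by $C_\lambda$, so (\ref{small}) bounds the first term by $C_\lambda\kappa^{1/2}m$. By (\ref{small}) and lemma 5, the second is at most $C_\lambda(\kappa m)^{1/2}(m+L)^{1/2}$ in absolute value. The integral of $|\psi'|h$ is controlled by (\ref{small}) as well.
\end{proof}

For $\chi=2(d-1)\psi+v\psi'$, equations (\ref{h}) and (\ref{small}) give
$$-\int\chi\tau=\int\chi\,d\nu-\int\chi'h'=\int\chi\,d\nu+\mathcal E.$$
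Dropping the nonnegative first term of (\ref{boch}), we obtain
$$\int\big((d-2+v')\psi+v\psi'\big)d\nu\leq\int\psi\tau^2+\mathcal E.$$
By (\ref{L}) we may replace $\nu$ by $\mu$ at the cost of a term $\mathcal E$. We may then replace $v$ and $v'$ by $r$ and $1$, at the same cost. So (\ref{wt}) gives
\begin{equation}\label{32}
\frac32\int\psi\,d\mu\leq\int\psi\tau^2+Cm+\mathcal E.
\end{equation}

If $\delta_\lambda$ is small, then $\kappa\leq1/4$ by lemma 7. Outside $Z$ we have $q\leq1+|\sigma|$, so by (\ref{sq}),
$$\tau^2\leq\sigma^2+2|\sigma|q+q^2\leq\frac54q.$$
On $Z\cap B_{1/4}$ we have $|\tau|=1-f\leq1+\kappa\leq5/4$. Hence (\ref{Z}), (\ref{small}) and the bound $\int_Z|\sigma|\leq C|k|m$ give
$$\int_Z\psi\tau^2\leq\frac54\int_Z\psi|\tau|\leq\frac54\int_Z\psi\,d\mu+\mathcal E.$$
Thus $\int\psi\tau^2\leq\frac54\int\psi\,d\mu+\mathcal E$, and (\ref{32}) becomes
$$\frac14\int\psi\,d\mu\leq Cm+C_\lambda L+C_\lambda(|k|+\kappa^{1/2})m.$$
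By lemma 7 we can choose $\delta_\lambda$ so small that $C_\lambda(|k|+\kappa^{1/2})\leq1$. Since $\psi\geq C^{-1}\lambda^{5/2-d}$ on $B_\lambda$, proposition 2 follows. \qed

\section{\bf{The proof of theorems 3 and 4}}
We return to the ball $B_R$ with $|K|R^2\leq\epsilon(n)$. Under a rescaling of the metric, $kt^2$, $E$, $\sigma$ and $q$ are invariant, while $m(t)$ and $L(t)$ scale like $V(t)$. So the propositions apply to every $B_t$ with $t<R$.

\begin{lemma}
There is $\Lambda=\Lambda(n)$ such that, if $\epsilon(n)$ is small enough,
$$L(t)\leq\Lambda|k|t^2m(t)\qquad\text{for }0<t<R.$$
\end{lemma}
\begin{proof}
Fix $\lambda=\lambda(n)\leq1/8$ with $C_0^2\lambda^{1/2}\leq1/4$. The constants $C_\lambda$ and $\delta_\lambda$ now depend only on $n$. We take $\epsilon(n)\leq\delta_\lambda$ and
$$\Lambda=\max\{4C_\lambda,\ C/\delta_\lambda\},$$
where $C_\lambda$ is from proposition 1 and $C$ is from (\ref{L}). It suffices to show, for each $\gamma>0$, that
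\begin{equation}\label{ind}
L(t)\leq\Lambda|k|t^2\big(m(t)+\gamma t^d\big).
\end{equation}
Near $p$ we have $\alpha=O(r^2)$, so $L(t)=O(|k|t^{d+4})$. Thus (\ref{ind}) holds for all small $t$. By induction, it is enough to deduce (\ref{ind}) at $t$ from (\ref{ind}) at $\lambda t$. Rescale so that $t=1$. This does not change $\gamma$.

If $m>\delta_\lambda V(1)$, then (\ref{ind}) follows from (\ref{L}). Otherwise, the induction hypothesis and proposition 2 give
$$L(\lambda)\leq\Lambda|k|\lambda^2\big(C_0\lambda^{d-5/2}m+C_\lambda L+\gamma\lambda^d\big).$$
Insert this into proposition 1. With a constant $C'=C'(n)$,
\begin{align*}
L&\leq\Lambda|k|\big(C_0^2\lambda^{1/2}m+C_0\lambda^3\gamma\big)+\frac\Lambda4|k|m+C'|k|L\\
&\leq\frac\Lambda2|k|(m+\gamma)+C'|k|L.
\end{align*}
If $\epsilon(n)$ is so small that $C'|k|\leq1/2$, this is (\ref{ind}).
\end{proof}

\begin{proof}[Proof of theorem 3]
Take also $\Lambda\epsilon(n)\leq1/2$. Then
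$$\nu(B_t)\geq m(t)-L(t)\geq\frac12m(t)\qquad\text{for }t<R.$$
The function $V/V_0$ is locally absolutely continuous. By (\ref{mono}) it is nonincreasing on $(0,R]$.

Suppose that it has the same value at $a$ and $b$. Then $m(t)=0$ for almost every $t\in(a,b)$, so $\mu(B_b)=0$. By continuity $q=0$ on $B_b$ away from the cut locus. So $z=0$ and $E=0$ there, and $j=1$ up to the cut time. As $\mu_{cut}(B_b)=0$, almost every geodesic from $p$ minimizes up to length $b$. By taking limits, all of them do.

A normal Jacobi field $X$ along such a geodesic, vanishing at $p$, satisfies $X'=\Hess r(X)$. The field $\xi$ is parallel along the geodesic. By (\ref{hess}) with $E=0$, the components of $X$ in a parallel frame are the same as in $N_K$. Thus a unitary identification of tangent spaces induces, through the exponential maps, an isometry of $B_b$ onto $B_{N_K}(b)$. It is holomorphic, because the two complex structures are parallel and agree at $p$. The converse is clear.
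\end{proof}

\begin{proof}[Proof of theorem 4]
Rescale so that $t=1$. Then $\phi$ is smooth near $\overline B$, and $\mu=q\,dvol$ on $B$. Put $\Omega=\int_{\partial B}q$. We first show
\begin{equation}\label{Om}
m+\int|E|^2\leq C\Omega.
\end{equation}
Fix a ray, and write $\mathcal J=A_0j$ and $q_1=q(1)$. The function $\Delta r$ is finite on $(0,2)$ and satisfies $(\Delta r)'\leq1-(\Delta r)^2/(d-1)$. Hence $\Delta r\geq-C$ on $(0,1]$, and so $\mathcal J(r)\leq C\mathcal J(1)$. The formula
$$v\Delta r=d-1-kv^2+\sigma-q$$
then gives $q\leq C$. Since $z$ is nondecreasing, $q(r)\leq2q_1/r$. For $2q_1\leq r\leq1$ we therefore have $q\leq1$ and $\Delta r\geq1/r$, which implies $\mathcal J(r)\leq r\mathcal J(1)$. Treating $r<2q_1$ and $r\geq2q_1$ separately, we find
$$\int_0^1q\mathcal J\,dr\leq Cq_1\mathcal J(1).$$
Also $\int_0^1|E|^2\mathcal J\,dr\leq Cz(1)\mathcal J(1)\leq Cq_1\mathcal J(1)$. Integrating over all directions proves (\ref{Om}).

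By lemma 9 we can choose $t_0\in[1/4,1/2]$ with $|Y(t_0)|\leq CL\leq C|k|m$. Because $\phi$ is smooth up to $\partial B$, formulas (\ref{Y}) and (\ref{I}) hold with $t=1$ and with $\phi$ in place of $f$. In that case $D=E$, $\tau=e=\sigma-q$ and $|F|\leq C(q+|E|^2)$. So $|I(t_0,1)|\leq C(m+L+\int|E|^2)$, and (\ref{Om}) gives
$$\Big|\int_{\partial B}\sigma\Big|\leq C|Y(1)|\leq C|k|\Omega\leq\frac12\Omega,$$
after a last reduction of $\epsilon(n)$. By (\ref{hess}),
$$v(1)\int_{\partial B}\big(\Delta r-\Delta_{N_K}r\big)=\int_{\partial B}(\sigma-q)\leq-\frac12\Omega\leq0.$$
If equality holds in theorem 4, then $\Omega=0$, and $m=0$ by (\ref{Om}). The proof of theorem 3 then shows that $B$ is holomorphically isometric to the model ball. The converse is clear.
\end{proof}

\end{document}
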